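\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\HH{\mathbb{H}^2}
\newcommand\dH{\partial\HH}
\newcommand\R{\mathbb{R}}
\newcommand\PSL{\mathrm{PSL}}
\DeclareMathOperator\Vol{Vol}
\newcommand\abs[1]{\left| {#1} \right|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{example}[thm]{Example}

\title[A short proof of the linear bound]{A short proof of the linear volume bound for complements of periodic geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergeron, Pinsky and Silberman showed that removing periodic geodesics from the unit tangent bundle of a hyperbolic surface leaves a manifold whose volume is at most linear in their length. We give a short proof, which also makes the constant independent of the surface.
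\end{abstract}

\maketitle

\section{Introduction}
A finite set $\gamma$ of oriented periodic geodesics on a hyperbolic surface $S$ is a set of closed orbits of the geodesic flow, and so forms a link in the unit tangent bundle $T^1S$. When the geodesics fill the surface, the complement of this link is a hyperbolic $3$-manifold \cite{FH,CR}, and one would like to estimate its volume from the geometry of $\gamma$. In general, we write $\Vol(T^1S\setminus\gamma)$ for the total volume of the hyperbolic pieces of the complement.

The first estimate is due to Bergeron, Pinsky and Silberman \cite{BPS}, who bounded the volume by a constant $C_S$ times the total length $\abs{\gamma}$. Later work has produced upper bounds in terms of the self-intersection number \cite{CR}, distances in the pants graph \cite{CRY} and the number of trips around a template \cite{HR,dPHR}, as well as lower bounds \cite{RM,CKMV}. For the linear bound in the length, the argument of \cite{BPS} is the only one we know of. It places modular geodesics on Ghys's template, triangulates their complement, controls long chains of tetrahedra with the Lobachevsky function, and then reaches other surfaces by taking covers, adding punctures and changing the metric.

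We give a direct proof which treats all surfaces alike, and which yields a stronger statement:

\begin{thm}\label{thm:main}
Let $S=\HH/\Gamma$ be a hyperbolic surface of finite type, possibly with cusps and cone points. Every finite set $\gamma$ of primitive periodic geodesics on $S$ satisfies
\[
\Vol(T^1S\setminus\gamma)\leq C\abs{\gamma},
\]
where $C$ is an absolute constant. One may take $C=20000$.
\end{thm}

The proof rests on two observations. The first is that $\gamma$ is tangent to the weak stable foliation of the geodesic flow. Over a polygon in $S$, each strand of $\gamma$ therefore lies on a disc contained in a leaf. These discs never cross, however often the strands cross on the surface, so cutting along them gives a triangulation whose size is linear in the number of strands. The second is that the ratio of volume to length does not change in a finite cover, and that the cover may depend on $\gamma$. We can thus assume that the injectivity radius is large along $\gamma$, and then polygons of unit size cut $\gamma$ into $O(\abs{\gamma})$ strands.

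\begin{rem}
Since the link type does not depend on the hyperbolic structure, $\abs{\gamma}$ may be replaced in Theorem~\ref{thm:main} by its infimum over Teichm\"uller space. We have not tried to make $C$ small.
\end{rem}

\begin{rem}
The tools we combine are well known. Cremaschi and Rodr\'iguez-Migueles \cite{CR} also triangulate the link complement starting from a decomposition of the base, at a cost proportional to the number of self-intersections, which can be quadratic in $\abs{\gamma}$. Our discs are a local analogue of the stratifying surfaces of Cremaschi, Rodr\'iguez-Migueles and Yarmola \cite{CRY}. Counting tetrahedra in finite covers goes back to Milnor and Thurston \cite{MT} (see also \cite{FFM}), and residual finiteness is the usual way to increase the injectivity radius. The use of Voronoi cells of a net is borrowed from J{\o}rgensen and Thurston \cite[Ch.~5]{Th}.
\end{rem}

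Section~\ref{sec:background} collects the standard facts we need. In Section~\ref{sec:comb} we bound the volume by the number of strands, and in Section~\ref{sec:length} we pass to a cover where this number is controlled by the length.

\section{Background: Volume and the geodesic flow}\label{sec:background}
Let $W$ be a compact oriented $3$-manifold whose boundary is a possibly empty union of tori. Its simplicial volume $\|W\|$ is the infimum of the $\ell^1$-norms of the real singular cycles representing $[W,\partial W]$. We write $\Vol=v_3\|W\|$ both for $W$ and for its interior, where $v_3=1.0149\ldots$ is the volume of the regular ideal tetrahedron. By theorems of Gromov, Thurston and Soma \cite{Gr,Th,So}, this is the hyperbolic volume when the interior of $W$ is complete hyperbolic of finite volume, and in general it is the total volume of the hyperbolic pieces. We use three properties:
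\begin{enumerate}
\item[(V1)] Passing to a $d$-sheeted cover multiplies $\Vol$ by $d$.
\item[(V2)] If $W$ is obtained from $t$ tetrahedra by gluing faces in pairs, then $\Vol(W)\leq v_3t$.
\item[(V3)] If $W$ is obtained from $W_0$ by attaching Seifert fibred manifolds along boundary tori, compressible or not, then $\Vol(W)\leq\Vol(W_0)$.
\end{enumerate}
The first two follow from the definition; for (V2), represent each tetrahedron by the signed average of its $24$ affine parametrizations. The third is \cite[Prop.~6.5.2 and Cor.~6.5.3]{Th}.

Throughout, $\Gamma$ is a finitely generated discrete subgroup of $\PSL_2(\R)$, possibly with torsion. (A non-orientable surface may be replaced by its orientation cover, which doubles both volume and length.) The group $\Gamma$ acts freely on $T^1\HH$, and the quotient $T^1S$ is the interior of a compact orientable Seifert fibred manifold. For $U\subset S$, we write $T^1U$ for the part of $T^1S$ lying over $U$. A periodic geodesic is a closed orbit of the flow, traversed once, and its length is its period. We use the letter $\gamma$ also for the projection of the link to $S$.

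A unit tangent vector to $\HH$ is determined by its base point and the forward endpoint of the geodesic it spans. This gives an identification
\begin{equation}\label{eq:product}
T^1\HH=\HH\times\dH,
\end{equation}
under which isometries act diagonally. The sets $\HH\times\{\xi\}$ therefore descend to the leaves of a foliation of $T^1S$, the weak stable foliation. The coordinate $\xi$ is constant along every orbit of the flow.

\section{Cutting along leaves and a combinatorial bound}\label{sec:comb}
A \emph{tiling adapted to $\gamma$} is a compact subsurface $F\subset S$ without cone points, divided into finitely many embedded convex geodesic polygons, such that:
\begin{enumerate}[(i)]
\item the polygons meet side to side, at most three at each vertex;
\item $\gamma$ lies in the interior of $F$, meets every polygon, and avoids the vertices.
\end{enumerate}
Since $\gamma$ avoids the vertices, it is transverse to the sides. The annuli $T^1e$ over the sides $e$ will be called \emph{walls}. They divide the link $\gamma$ into arcs, which we call \emph{strands}.

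\begin{prop}\label{prop:comb}
Suppose that $\gamma$ has $N$ strands in an adapted tiling whose polygons have at most $k$ sides. Then
\[
\Vol(T^1S\setminus\gamma)\leq 12\,v_3\,(k+2)N.
\]
\end{prop}

\begin{proof}
Let $E$ be the complement in $T^1F$ of a thin open tube around $\gamma$. The part of $T^1S$ lying outside $T^1F$ is Seifert fibred. By (V2) and (V3), it is enough to triangulate $E$ with at most $12(k+2)N$ tetrahedra. Cells are allowed to be glued to themselves, and incidences are counted with multiplicity.

\smallskip\noindent\emph{Cutting.}
Lifting a polygon $P$ to $\HH$ identifies $T^1P$ with the solid torus $P\times\dH$, by \eqref{eq:product}. Each strand over $P$ is a chord of a disc $P\times\{\xi\}$, joining two different sides. We call the discs which contain a strand \emph{plaques}. There are at most $N$ plaques in all, and at least one over each polygon. The plaques over $P$ are disjoint, and they cut $T^1P$ into prisms $P\times I$, where $I$ is an interval.

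The plaques on either side of a wall $e\times\dH$ meet it in segments of the form $e\times\{\xi\}$, since a change of lift preserves the product structure. Any two such segments are equal or disjoint, so together they cut the wall into rectangles. Where $\gamma$ crosses the wall, it passes from one plaque to another through their common segment.

\smallskip\noindent\emph{Pieces.}
Now remove the tube, taken to be a regular neighbourhood of $\gamma$ in this decomposition. It meets the walls in $N$ meridian discs, one for each crossing, and the plaque of each strand splits the adjacent length of tube in half. Every prism loses a groove along each strand in its top or bottom face, and remains a ball.

We have thus divided $E$ into balls. Their faces are the remaining parts of the plaques, the rectangles in the walls (with half-discs removed at the crossings), and two quadrilaterals on the boundary of the tube for each strand. Every face is a disc with at least three vertices. The vertices are the corners of the plaques, together with two points on the boundary of each of the $N$ meridian discs. Hence there are at most $(k+2)N$ vertices.

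\smallskip\noindent\emph{Counting.}
A vertex lies in at most three of the solid tori $T^1P$, and in each of them it is incident to at most two balls. If $m_B$ denotes the number of vertices on the boundary sphere of the ball $B$, it follows that
\[
\sum_B m_B\leq 6(k+2)N.
\]
Triangulate every face by diagonals. By Euler's formula, the boundary of $B$ then consists of $2m_B-4$ triangles. Coning these to an interior point of $B$, we triangulate $E$ with $\sum_B(2m_B-4)\leq 12(k+2)N$ tetrahedra.
\end{proof}

\section{A bound in terms of the length}\label{sec:length}
On the surface $S$ itself, a geodesic may be cut into many more arcs than its length suggests.

\begin{example}
On the modular surface, the geodesic corresponding to $\left(\begin{smallmatrix}n+1&n\\1&1\end{smallmatrix}\right)$ has length about $2\log n$. It winds about $n$ times around the cusp, crossing a side of the standard fundamental domain at each turn. This is the difficulty which is met in \cite{BPS} by the Lobachevsky function.
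\end{example}

We avoid it by unwinding $\gamma$ in a cover. Let $A\subset\HH$ be the union of all geodesic lines projecting to $\gamma$, and let $A_r$ be the closed $r$-neighbourhood of $A$. The quotient $A_r/\Gamma$ is compact. We say that $S$ is \emph{thick along $\gamma$} if
\[
d(z,gz)>3\qquad\text{for all $z\in A_3$ and all $g\in\Gamma\setminus\{1\}$.}
\]

\begin{lem}\label{lem:cover}
There is a subgroup $\Gamma'<\Gamma$ of finite index such that $S'=\HH/\Gamma'$ is thick along the full preimage $\gamma'$ of $\gamma$.
\end{lem}

\begin{proof}
Choose a compact set $K$ with $\Gamma K=A_3$. By discreteness, only finitely many non-trivial elements of $\Gamma$ move some point of $K$ a distance at most $3$. Finitely generated linear groups are residually finite \cite{Ma}, so $\Gamma$ has a normal subgroup $\Gamma'$ of finite index containing none of these elements. For $z\in K$, $h\in\Gamma$ and $g\in\Gamma'\setminus\{1\}$, we then have
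\[
d(hz,ghz)=d(z,h^{-1}ghz)>3.
\]
As $\gamma'$ and $\gamma$ determine the same set $A$, this proves the Lemma.
\end{proof}

\begin{lem}\label{lem:tiling}
If $S$ is thick along $\gamma$, then there is an adapted tiling in which every polygon has at most $39$ sides and $\gamma$ has at most $40\abs{\gamma}$ strands.
\end{lem}

\begin{proof}
Choose a maximal subset of $A_2/\Gamma$ whose points are at mutual distance at least $1$ in $S$. This set is finite; let $X$ be its preimage in $\HH$. By maximality,
\begin{enumerate}
\item[(a)] every point of $A_2$ is at distance less than $1$ from $X$.
\end{enumerate}
By thickness, distinct points of $X$ are at distance at least $1$ even when they lie in the same orbit. The open discs of radius $1/2$ about them are therefore disjoint. The ratio of the areas of discs of radii $5/2$ and $1/2$ is $(\cosh\frac52-1)/(\cosh\frac12-1)=40.2\ldots$, so
\begin{enumerate}
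\item[(b)] every closed disc of radius $2$ contains at most $40$ points of $X$.
\end{enumerate}
Both properties survive a small $\Gamma$-equivariant perturbation of $X$ within $A_3$: the first because $A_2/\Gamma$ is compact, and the second because the area comparison still works with a radius slightly below $1/2$. Distinct points of $X$ at distance less than $2$ lie in different orbits, and so can be moved independently. Avoiding countably many conditions of measure zero, we may thus also assume that
\begin{enumerate}
\item[(c)] no circle of radius less than $1$ passes through four points of $X$, and no such circle centred on $A$ passes through three.
\end{enumerate}

For $x\in X$, consider the Voronoi cell
\[
P_x=\{z\in\HH : d(z,x)=d(z,X)\}.
\]
These cells are convex and form a locally finite, $\Gamma$-invariant, side-to-side tiling of $\HH$. Suppose that $P_x$ meets $A$. Then $d(x,A)<1$ by (a), so the unit circle about $x$ lies in $A_2$. By (a) again, this circle misses $P_x$. Hence $P_x$ is a compact convex polygon inside the open unit disc about $x$. By thickness, it embeds in $S$ away from the cone points. Each of its sides is shared with a different cell $P_y$, where $d(x,y)<2$, so by (b) it has at most $39$ sides. By (c), exactly three cells meet at each of its vertices, and none of these vertices lies on $A$.

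Let $F\subset S$ be the image of the union of all cells that meet $A$. It is a compact neighbourhood of $\gamma$. It is a subsurface, because any two of the three cells at a vertex share a side there. We have therefore found an adapted tiling.

It remains to count strands. A component of $\gamma$ has length $\ell>3$, by thickness. Lift one period of it to $\HH$, and divide the lift into $\lceil\ell/2\rceil\leq\ell$ segments of length at most $2$. If $P_x$ meets one of these segments, then $x$ is within distance $2$ of its midpoint. By (b), the lift meets at most $40\ell$ cells. Each cell meets a geodesic line in a connected set, so the component has at most $40\ell$ strands.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $S'$ and $\gamma'$ from Lemma~\ref{lem:cover}, and let $n=[\Gamma:\Gamma']$. The map $T^1S'\to T^1S$ is an $n$-sheeted cover commuting with the geodesic flows, so $\abs{\gamma'}=n\abs{\gamma}$. Using (V1), and then Proposition~\ref{prop:comb} for the tiling given by Lemma~\ref{lem:tiling}, we obtain
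\[
\Vol(T^1S\setminus\gamma)=\frac1n\Vol(T^1S'\setminus\gamma')
\leq\frac{12\,v_3\cdot41\cdot40}{n}\abs{\gamma'}
\leq 20000\abs{\gamma}.\qedhere
\]
\end{proof}

\end{document}
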